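# The complexity of compromise in opinion formation

Claude

*Autonomous unpublished manuscript*

## Abstract

People adapt the opinions they express to those of their friends, and they choose as friends those whose opinions are close to their own beliefs. Co-evolutionary opinion formation games model this feedback by letting each player respond to the $k$ opinions nearest to her belief on the real line. For players who compromise with their neighbors, Caragiannis, Kanellopoulos, and Voudouris computed pure Nash equilibria in polynomial time when $k=1$, and conjectured that this is also possible for $k\ge2$. We refute the conjecture, unless P = NP. Deciding whether a pure Nash equilibrium exists is NP-complete for every fixed $k\ge 2$, and strongly NP-complete when $k$ is part of the input. For every fixed $k\geq 2$, we also prove NP-completeness for the quadratic nearest-neighbor games of Bhawalkar, Gollapudi, and Munagala, when players put a sufficiently large weight on their beliefs. The hardness results do not depend on how ties are broken.

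## 1 Introduction

A model of opinion formation should predict which opinions a society ends up expressing. In the model of Friedkin and Johnsen [8], every individual has a fixed internal belief and expresses a weighted average of this belief and the opinions of her acquaintances. Bindel, Kleinberg, and Oren [4] observed that the outcome is the unique equilibrium of a game with quadratic costs. The social network is fixed, so the prediction is obtained by solving a linear system.

Bhawalkar, Gollapudi, and Munagala [3] let the network evolve together with the opinions. In their *$k$-nearest-neighbor* ($k$-NN) games, the neighbors of a player are the $k$ others whose opinions are closest to her belief. Caragiannis, Kanellopoulos, and Voudouris [5] kept this rule and studied players who minimize their largest disagreement. This gives the *$k$-compromising opinion formation* ($k$-COF) games. In both models pure Nash equilibria may fail to exist. The first computational question is therefore whether a given society has a stable state at all.

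There are good reasons to expect this question to be easy. A $k$-COF game is just a list of numbers. At equilibrium, opinions are ordered like beliefs, and each player interacts only with players at most $k$ positions away. Caragiannis et al. used this structure to obtain a polynomial-time algorithm for $k=1$, and conjectured that one exists for $k\geq2$ as well. We show that tractability ends at $k=1$.

### 1.1 Technical contribution

Table 1 summarizes our results. Since an equilibrium can be verified efficiently, they also show that it is NP-hard to find one in games that have one.

| Games | Existence of a pure Nash equilibrium |
|---|---|
| $1$-COF | in P [5] |
| $k$-COF, any fixed $k\ge2$ | NP-complete (Thm. 8) |
| $k$-NN, any fixed $k\ge2$ and large enough weight on beliefs | NP-complete (Thm. 11) |
| $k$-COF, $k$ part of the input | strongly NP-complete (Thm. 16) |

*Table 1: The complexity of equilibria.*

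For fixed $k$, the obstacle to a reduction is that influence decays exponentially along the line. We can build a chain of binary choices that are all recorded in one opinion. However, later choices dominate earlier ones, so the record is easy to decode. We therefore let two such chains face each other, and separate them by players who can be at equilibrium only if the two records agree. Agreement in the high-order digits forces both chains to make the same choices. Agreement in the low-order digits then solves an instance of Partition. The reduction needs only two gadgets of constant size, which we construct for both cost functions.

This reduction uses exponentially spread beliefs. When $k$ may grow, we give a different reduction with small integer beliefs. It arranges the players in five large groups, whose sorted opinions act as queues that guess an assignment and evaluate a Boolean formula.

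### 1.2 Related work

The closest work is [5]. Besides the algorithm for $k=1$, it proves that the price of anarchy of $k$-COF games is $\Theta(k)$ and establishes the structural properties recalled in Lemma 1. Our comparison gadget combines two phenomena that appear there. The first is the negative feedback that destroys equilibria, which goes back to [3]. The second is the splitting of two like-minded players in the $2$-COF game with beliefs $(0,1,1,2)$.

Work on $k$-NN games has concentrated on efficiency [3] and, recently, on learning in a stochastic variant [6]. We are not aware of an earlier hardness result for either model. On fixed networks, Ferraioli, Goldberg, and Ventre [7] compute equilibria of binary opinion games in polynomial time, while Lolakapuri et al. [11] prove PLS-hardness for discrete preference games. Gottlob, Greco, and Scarcello [9] show that the existence of pure equilibria is NP-complete in graphical games. These reductions are free to choose the interaction graph. Ours can choose only points on a line.

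Our arithmetic encoding is related to two earlier constructions. Bartholdi et al. [1] encode circuits by two super-decreasing sequences, and Bazille et al. [2] reduce Subset Sum to reachability for piecewise affine maps. We use no result from these papers. Our reductions start from Partition and Satisfiability, which are NP-complete [10].

### 1.3 Roadmap

Section 2 defines the games and Section 3 collects properties of their equilibria. Section 4 gives the general reduction, which Sections 5 and 6 apply to $k$-COF and $k$-NN games. Section 7 proves strong NP-completeness, and Section 8 lists open problems.

## 2 Definitions and notation

There are $n\ge k+1$ players. Player $i$ has a rational *belief* $s_i$ and expresses an *opinion* $z_i\in\mathbb R$. Her *neighborhood* $N_i$ is a set of $k$ other players whose opinions are closest to $s_i$. Her costs in a $k$-COF game and in a $k$-NN game with weight $\rho$ are, respectively,
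$$\max_{j\in N_i}\max\{|z_i-s_i|,|z_i-z_j|\}\qquad\text{and}\qquad \rho k(z_i-s_i)^2+\sum_{j\in N_i}(z_i-z_j)^2 .$$
We assume throughout that $k\geq2$ and that $\rho\ge1$ is rational.

The set $N_i$ does not depend on $z_i$, and it determines a unique best response. In a $k$-COF game, this is the midpoint of the shortest interval $I_i$ that contains $s_i$ and the opinions of $N_i$. In a $k$-NN game, it is
$$z_i=s_i+\varepsilon\sum_{j\in N_i}(z_j-s_i),\qquad \varepsilon=\frac1{(1+\rho)k}. \tag{1}$$
Since $k\varepsilon<1$, the system (1) has a unique solution when the neighborhoods are fixed.

We call $\mathbf z$ an *equilibrium* if every player best-responds to some valid choice of her neighborhood. It is *robust* if, for each player, all valid choices give the same multiset of opinions. Our reductions map yes-instances to games with a robust equilibrium, and no-instances to games with no equilibrium. Hence they prove hardness under every tie-breaking rule.

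The existence problem is in NP, both as defined here and when ties are broken by fixed priorities. Indeed, once we guess the neighborhoods and the order of all beliefs and opinions, the equilibrium conditions become linear equations and strict or weak linear inequalities.

An *anchor* at $x$ is a set of $k$ immobile opinions at $x$, which players treat like any other opinions. We end this section with an example.

**Example 1.** Consider a $2$-COF game with an anchor at $0$ and three players with beliefs $(8,24,91)$. In the opinion vector $(4,25.75,47.5)$, their intervals are $[0,8]$, $[4,47.5]$, and $[4,91]$. In the vector $(6,12,48.5)$, they are $[0,12]$, $[0,24]$, and $[6,91]$. Both vectors are robust equilibria. In both, a small move of the anchor changes the largest opinion. These players thus make a binary choice while passing information from left to right.

## 3 Some properties of equilibria

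Let $\mathrm{rad}_i$ be the distance from $s_i$ to the farthest opinion in $N_i$. In both models, a best response satisfies
$$|z_i-s_i|\le \mathrm{rad}_i/2. \tag{2}$$
Also, a player with the largest opinion cannot be best-responding if that opinion exceeds her belief. By symmetry, all equilibrium opinions lie between the smallest and the largest belief.

The first lemma is due to [5]. We include a proof that covers arbitrary ties.

**Lemma 1.** *In an equilibrium of a $k$-COF game, the players can be numbered so that both beliefs and opinions are nondecreasing. The opinions of $N_i\cup\{i\}$ are $k+1$ opinions closest to $s_i$, and they are the opinions of $k+1$ consecutive players including $i$.*

*Proof.* Suppose that $s_i<s_j$ and $z_i>z_j$. By symmetry, we may assume that the left end of $I_j$ is smaller than that of $I_i$. It is then the opinion $z_p$ of some $p\in N_j$, and $p\notin N_i\cup\{i\}$. The $k+1$ opinions of $N_i\cup\{i\}$ lie in $(z_p,2s_i-z_p]$, so they are strictly closer to $s_j$ than $z_p$ is. This contradicts $p\in N_j$. The second statement follows from the ordering and (2). ∎

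We call these $k+1$ consecutive players the *window* of $i$.

Next we show how games can be glued together. Let $S$ be a set of at least $k+1$ players whose beliefs span an interval $J$ of length $\ell$. We call $S$ *isolated* if every other belief is at distance more than $6\ell$ from $J$.

**Lemma 2.** *In either model, let $S$ be isolated. Then $\mathbf z$ is an equilibrium if and only if its restriction to $S$ is an equilibrium of the game played by $S$ alone and all other players best-respond. In that case, no outside player can be a neighbor of a player in $S$, and each outside opinion lies outside $J$, on the side of its owner's belief. The same holds for two disjoint isolated sets simultaneously.*

*Proof.* In an equilibrium, let $d=\max_{i\in S}|z_i-s_i|$. For $i\in S$ we have $\mathrm{rad}_i\le \ell+d$, so (2) gives $d\le\ell$. The bound $d\le \ell$ also holds in any equilibrium of $S$ alone. Thus, in both directions of the lemma, $\mathrm{rad}_i\le2\ell$ for $i\in S$.

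Let $j$ be a best-responding player whose belief is at distance $\Delta>6\ell$ from $J$. Then $\mathrm{rad}_j\le\Delta+2\ell$. By (2), $z_j$ stays on the side of $s_j$, at distance at least $\Delta/2-\ell>2\ell$ from $J$. The opinions in a separate equilibrium of a second isolated set lie in that set's own interval, so they are also more than $2\ell$ away from $J$. Hence outside players do not affect the neighborhoods in $S$. ∎

In particular, an anchor can be simulated by $k+1$ players with a common belief. All these facts therefore apply to games with anchors.

## 4 A general reduction

In this section, we fix $k$ and one of the two cost functions. Constants may depend on these choices. We need two gadgets.

A *switch* is a set of players with positive beliefs, together with rational constants $\delta>0$, $o_0<o_1$, and $g_0,g_1\in(0,1]$. With an anchor at any $x\in[-\delta,\delta]$, it must have exactly two equilibria. Both must be robust, and their largest opinions must be $o_0+g_0x$ and $o_1+g_1x$.

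A *comparator* has rational constants $x_0<y_0$ and $\lambda,\delta,C>0$. It has a fixed number of players, whose beliefs lie in $[x_0+1,y_0-1]$ and are rational affine functions of a parameter $\eta\in(0,\delta]$. With anchors at $x_0+\xi$ and $y_0-\xi'$, where $|\xi|,|\xi'|\le\delta$, it must have

- a robust equilibrium if $\xi=\lambda\xi'$, and
- no equilibrium if $|\xi-\lambda\xi'|>C\eta$.

We first connect switches into a chain. Call rational sequences $(w_t,e_t)_{t=1}^T$ *$Q$-admissible* if $w_t>0$, $w_{t+1}\ge Qw_t$, and $|e_t|\le w_t$.

**Lemma 3.** *Suppose that a switch exists. There are rational constants $\gamma_0,\gamma_1\in(0,1)$ and $Q\ge2$ with the following property. Given $Q$-admissible sequences, we can construct in polynomial time a game whose equilibria are all robust and correspond bijectively to the strings $\mathbf b\in\{0,1\}^T$. In equilibrium $\mathbf b$, the $k$ largest opinions all equal $\xi_T(\mathbf b)$, where*
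$$\xi_0=0,\qquad \xi_t=\gamma_{b_t}\xi_{t-1}+b_tw_t+e_t. \tag{3}$$

*Proof.* A *relay* consists of $k$ players with a common belief $s$, placed to the right of an isolated set whose largest opinion is $y$. By Lemma 2, their opinions lie in $(y,s]$. Each of them therefore has the other $k-1$ and the opinion $y$ as her neighbors. So all of them express $(1-\mu)s+\mu y$, where $\mu=1/2$ for $k$-COF games and $\mu=1/(1+\rho k)$ for $k$-NN games.

Let $\bar s$ be the largest belief in the switch. Define $\gamma_b=\mu g_b$ and
$$\sigma_t=\frac{w_t}{\mu(o_1-o_0)},\qquad p_0=0,\qquad p_t=p_{t-1}+\sigma_t\big(20(1-\mu)\bar s+\mu o_0\big)-e_t .$$
Start with $k+1$ players with belief $0$. Stage $t$ adds a copy of the switch under the map $s\mapsto p_{t-1}+\sigma_ts$, followed by a relay with belief $p_{t-1}+20\sigma_t\bar s$.

Since $w_{t+1}\ge 2w_t$, we have $|\xi_t|\le4w_t$. Moreover, $p_t$ and all beliefs of the first $t$ stages are $O(w_t)$, with a constant independent of $Q$. For large $Q$, it follows that:

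- the players preceding the switch of stage $t$ form an isolated set;
- $|\xi_{t-1}|\le\delta\sigma_t$;
- the players preceding the relay have beliefs within $\sigma_t\bar s$ of $p_{t-1}$, so they form an isolated set too.

Suppose that the $k$ largest opinions after stage $t-1$ equal $p_{t-1}+\xi_{t-1}$. By Lemma 2, they act as an anchor for the new switch. Best responses commute with affine maps, so there are exactly two extensions, with largest opinion $p_{t-1}+\sigma_to_b+g_b\xi_{t-1}$ for $b\in\{0,1\}$. The relay turns this into $k$ opinions at $p_t+\xi_t$. All these extensions are robust. After stage $T$, translate the game by $-p_T$. ∎

Next we show that comparing two chains is hard. The slopes $\gamma_0,\gamma_1$ may differ, so we spend two stages on each item and force opposite choices in them.

**Lemma 4.** *Given positive integers $u_1,\dots,u_N$, we can compute in polynomial time a rational $\theta>0$ and $Q$-admissible sequences $(w_t,e_t)$ and $(w'_t,e'_t)$ of length $T=2N$, whose recurrences (3) satisfy the following. If $\sum_j\pm u_j=0$ for some choice of signs, then $\xi_T(\mathbf b)=\xi_T'(\mathbf b)$ for some $\mathbf b$. Otherwise, $|\xi_T(\mathbf b)-\xi'_T(\mathbf b')|\ge\theta$ for all $\mathbf b,\mathbf b'$.*

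*Proof.* Let $U=\sum_ju_j$, $\gamma=\gamma_0\gamma_1$, $\theta=\min\{\gamma_0,\gamma_1\}^T$, and $P=100QU/\theta$. For each $j$, define
$$f_{2j-1}(0)=0,\quad f_{2j-1}(1)=P^j,\quad f_{2j}(0)=-\gamma_0P^j+\gamma^ju_j,\quad f_{2j}(1)=-\gamma^ju_j .$$
Note that $\sum_{t\le2j}\max_b|f_t(b)|\le3P^j$. Set
$$w'_t=P^{N+t},\quad e'_t=0,\qquad w_t=w'_t+f_t(1)-f_t(0),\quad e_t=f_t(0).$$
These sequences are admissible and have polynomial bit length. Write $d_t=\xi_t(\mathbf b)-\xi'_t(\mathbf b')$. Whenever $b_t=b'_t$, we have $d_t=\gamma_{b_t}d_{t-1}+f_t(b_t)$.

Suppose that $\mathbf b\ne\mathbf b'$, and let $t$ be the last position where they differ. With $w_0=w_0'=0$, we get $|d_t|\ge w'_t-3P^N-4w_{t-1}-4w'_{t-1}\ge w'_t/2$. Hence $|d_T|\ge\theta P^{N+1}/2-3P^N\ge1$.

Now let $\mathbf b=\mathbf b'$. The two stages of item $j$ transform $d=d_{2j-2}$ as follows:
$$\begin{array}{ll}
01:\ \gamma d-\gamma^ju_j, \qquad& 00:\ \gamma_0^2d-\gamma_0P^j+\gamma^ju_j,\\
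10:\ \gamma d+\gamma^ju_j, & 11:\ \gamma_1^2d+\gamma_1P^j-\gamma^ju_j .
\end{array}$$
If some item has choices $00$ or $11$, let $j$ be the last one. Then $|d_T|\ge\theta P^j-3P^{j-1}-U\ge1$. Otherwise, $d_T=\gamma^N\sum_j\pm u_j$, and every choice of signs is available. Since $\gamma^N\ge\theta$, the lemma follows. ∎

**Theorem 5.** *If a switch and a comparator exist, then deciding whether a game has an equilibrium is NP-complete.*

*Proof.* Given an instance of Partition, build the two chains provided by Lemmas 3 and 4. Map the first by $s\mapsto x_0+\tau s$ and the second by $s\mapsto y_0-\tau s/\lambda$. Here $\tau>0$ is a rational of polynomial bit length, small enough that the images lie within $\min\{\delta,1/20\}$ of $x_0$ and $y_0$, respectively. Add the comparator with $\eta=\min\{\delta,\tau\theta/(2C)\}$.

Both chains are isolated. By Lemma 2, an equilibrium consists of strings $\mathbf b,\mathbf b'$ and an equilibrium of the comparator with $\xi=\tau\xi_T(\mathbf b)$ and $\lambda\xi'=\tau\xi'_T(\mathbf b')$. For a yes-instance, these two numbers can be equal, which gives a robust equilibrium. For a no-instance, they always differ by at least $\tau\theta>C\eta$, so there is no equilibrium. ∎

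## 5 Complexity of equilibria in $k$-COF games

Our switch extends Example 1.

**Lemma 6.** *For every $k\ge2$, $k$-COF games have a switch.*

*Proof.* Take a set $A$ of $k-1$ players with belief $8$, a player $b$ with belief $24$, and a player $c$ with belief $91$. Let $|x|\le1/10$, and consider an equilibrium. By (2), $z_i\ge(s_i+x)/2$ for every player. The window of $c$ is $A\cup\{b,c\}$, so $z_c=(a+91)/2$, where $a$ is the smallest opinion in $A$.

The neighbors of a player in $A$ have opinions in $[x,16-x]$. They exclude $c$, so they include an anchor opinion. Thus all opinions in $A$ are at most $8$. They all equal $(x+z_b)/2$ if $z_b<16-x$, and $(x+8)/2$ if $z_b>16-x$.

The window of $b$ consists of $A\cup\{b\}$ and either $c$ or an anchor opinion. In the first case, $z_b=(a+z_c)/2>24$, which gives
$$(a,z_b,z_c)=(4+x/2,\ 25.75+3x/8,\ 47.5+x/4).$$
In the second case, $z_b=(x+24)/2$, which gives
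$$(a,z_b,z_c)=(6+3x/4,\ 12+x/2,\ 48.5+3x/8).$$
Since $23.5+x/4<24-x<24.5+3x/8$, the window assumed for $b$ is strictly the closest in each case. Both vectors are therefore robust equilibria. ∎

In the comparator, each side can be stable only if some players of a middle group move towards it. The middle group must therefore split, and it can do so only when the two sides are balanced.

**Lemma 7.** *For every $k\ge2$, $k$-COF games have a comparator.*

*Proof.* Place the anchors at $-55+\xi$ and $55-\xi'$. The players are:

- a set $L$ of $k$ players with belief $-45$, and a player $\ell$ with belief $-26$;
- a set $M$ of one player with belief $-\eta$ and $k-1$ players with belief $\eta$;
- a player $r$ with belief $26$, and a set $R$ of $k$ players with belief $45$.

Let $\delta$ be a small constant, and write $\approx,\lesssim,\gtrsim$ for relations that hold up to an error $O(\delta)$. Consider an equilibrium, and let $m^-$ and $m^+$ be the smallest and largest opinions in $M$. Every statement about the left side has a mirror image on the right.

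By (2), the opinions in $L$ lie in $[-50,-40]$, up to $O(\delta)$. So every neighbor of $\ell$ has opinion $\lesssim-2$, and $-38\lesssim z_\ell\lesssim-14$. The window of a player in $L$ thus consists of $L$ and either an anchor opinion or $\ell$. The first option requires $z_\ell\gtrsim-35$, and the second requires $z_\ell\lesssim-35$.

*Player $\ell$ has a neighbor in $M$.* Otherwise $z_\ell=(a-26)/2$, where $a$ is the smallest opinion in $L$. If some player in $L$ uses the anchor, then $a\lesssim(-55-40)/2$. So $z_\ell\lesssim-36.75$, which forbids using the anchor. If all of them use $\ell$, then $a=(\min\{a,-45\}+z_\ell)/2$, whence $a\gtrsim-41.5$. So $z_\ell\gtrsim-33.75$, which forbids using $\ell$.

It follows that $m^-\lesssim-2$ and $m^+\gtrsim2$. The window of $\ell$ cannot contain $m^+$, so it starts in $L$ and ends in $M$.

*The middle group splits.* Let $u=\min\{|z_\ell|,|z_r|\}\gtrsim14$ and $W=\max\{|m^-|,|m^+|\}$. By (2), $W\lesssim\max\{W,u\}/2$, so $W\lesssim u/2$. Hence each player in $M$ has window $M\cup\{\ell\}$ or $M\cup\{r\}$. Her opinion is then $(z_\ell+m^+)/2<0$ or $(m^-+z_r)/2>0$, respectively. Both windows occur, and so
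$$|z_\ell+z_r|\le2\eta,\qquad m^-=\frac{z_\ell+m^+}2,\qquad m^+=\frac{m^-+z_r}2 .$$
In particular, $m^-\approx z_\ell/3>-26$. Thus $z_\ell=(a'+m^-)/2$ for some opinion $a'$ in $L$, which gives $z_\ell\approx3a'/5\gtrsim-30$. All players in $L$ therefore use the anchor. Their opinions are then below $-45$, so they all equal $-50+\xi/2$.

We conclude that
$$-50+\xi/2,\quad z_\ell,\quad m^-,\quad m^+,\quad z_r,\quad 50-\xi'/2$$
is an arithmetic progression. Hence $z_\ell+z_r=(\xi-\xi')/2$, and $|\xi-\xi'|\le4\eta$.

Conversely, let $\xi=\xi'$. Take this progression, which equals $(1-\xi/100)\cdot(-50,-30,-10,10,30,50)$. Give opinion $m^-$ to the player with belief $-\eta$ and opinion $m^+$ to the rest of $M$. The players in $L$ strictly prefer the anchor to $\ell$. The distances from $s_\ell$ to $m^-$, to the opinions of $L$, and to $m^+$ are about $16$, $24$, and $36$. The same holds on the right. Finally, $z_\ell+z_r=0$, so each player in $M$ strictly prefers her own side. This is a robust equilibrium, and we have a comparator with $\lambda=1$ and $C=4$. ∎

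Theorem 5 and Lemmas 6 and 7 give our main result.

**Theorem 8.** *For every fixed $k\ge2$, deciding whether a $k$-COF game has a pure Nash equilibrium is NP-complete.*

## 6 Complexity of equilibria in $k$-NN games

We fix $k$ and take $\rho$ large, so that $\varepsilon$ in (1) is small. Constants in $O(\cdot)$ depend only on $k$. In both gadgets, opinions are within $O(\varepsilon)$ of beliefs, so the neighborhoods are forced except at a few deliberate near-ties. For fixed neighborhoods, the opinions are convex combinations of the beliefs and anchors, with rational coefficients. We always choose $\delta$ after $\varepsilon$.

**Lemma 9.** *For every $k\ge2$ and all sufficiently large $\rho$, $k$-NN games have a switch.*

*Proof.* Take players $a,b,c,d$ with beliefs $s_a=4+O(\varepsilon)$, $s_b=8$, $s_c=11+O(\varepsilon)$, and $s_d=18$. Add a set $F$ of $k-2$ players with belief $12$. Comparing distances gives the following neighborhoods:

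- $a$ has $k-1$ anchor opinions, and either the last anchor opinion ($u=0$) or $b$ ($u=1$);
- $b$ has $F\cup\{a,c\}$;
- $c$ has $F\cup\{b\}$, and either $a$ ($v=0$) or $d$ ($v=1$);
- each player in $F\cup\{d\}$ has the other members of $F\cup\{b,c,d\}$.

Let $\Phi=x+z_b-2s_a$ and $\Psi=z_a+z_d-2s_c$. The choice $u=0$ is valid when $\Phi\ge0$, and $u=1$ is valid when $\Phi\le0$. The same holds for $v$ and $\Psi$.

Set $x=0$, and let $\Delta$ be the solution of (1) for the pattern $(u,v)$ minus the solution for $(0,0)$. Then $\Delta_a=8u\varepsilon+O(\varepsilon^2)$ and $\Delta_c=14v\varepsilon+O(\varepsilon^2)$, while all other coordinates are $O(\varepsilon^2)$. Substituting into (1) once more gives
$$\Delta_b=(8u+14v)\varepsilon^2+O(\varepsilon^3),\qquad\Delta_d=14v\varepsilon^2+O(\varepsilon^3).$$
Choose $s_a,s_c$ so that $\Phi=-11\varepsilon^2$ and $\Psi=-4\varepsilon$ for the pattern $(0,0)$. These two linear equations are an $O(\varepsilon)$-perturbation of the nonsingular system $2s_a=8$, $2s_c=s_a+18$. They therefore have a rational solution of the required form. Now
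$$\Phi=(8u+14v-11)\varepsilon^2+O(\varepsilon^3),\qquad\Psi=(8u-4)\varepsilon+O(\varepsilon^2).$$
Exactly the patterns $(1,0)$ and $(0,1)$ are valid. All the inequalities are strict, so this persists for small $|x|$.

The largest opinion is $z_d$, and at $x=0$ its two values differ by $14\varepsilon^2+O(\varepsilon^3)$. In both patterns its coefficient of $x$ is positive, because $d$ responds to $b$, $b$ to $a$, and $a$ to the anchor. ∎

**Lemma 10.** *For every $k\ge2$ and all sufficiently large $\rho$, $k$-NN games have a comparator.*

*Proof.* Let the anchors $x,y$ be near $-25$ and $25$. Take a set $L$ of $k-1$ players with belief $-16$, a player $\ell$ with belief $-10$, and their mirror images $R$ and $r$. Add the set $M$ of Lemma 7, with $\eta\le\varepsilon^2$.

A player in $L$ has as neighbors the rest of $L$, player $\ell$, and one anchor opinion. Player $\ell$ has $L$ and the smallest opinion $m^-$ in $M$. The right side is symmetric, with the largest opinion $m^+$. A player in $M$ has the rest of $M$ and either $\ell$ or $r$. Her opinion is $-10\varepsilon+O(\varepsilon^2)$ or $10\varepsilon+O(\varepsilon^2)$, respectively. Let $S=z_\ell+z_r$. If her belief is $s$, she may use $\ell$ when $S\ge2s$, and $r$ when $S\le2s$.

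Each of the finitely many resulting patterns makes $S$ an affine function of $(x,y,\eta)$. At $\eta=0$, this function depends only on the number $j$ of players in $M$ who use $\ell$. Call it $S_j(x,y)$. Adding the equations (1) of the two sides gives
$$(1-\kappa)S_j=\kappa(x+y)+\varepsilon(m^-+m^+),\qquad\kappa=\frac{(k-1)\varepsilon^2}{1-(k-2)\varepsilon}.$$
In particular, $S_j=O(\varepsilon^2)$. For $0<j<k$, the equations of $M$ give
$$(1+\varepsilon)(m^-+m^+)=2\varepsilon\sum_{i\in M}z_i+\varepsilon S_j=20(k-2j)\varepsilon^2+O(\varepsilon^3).$$
Thus $S_1(-25,25)=O(\varepsilon^3)$. The coefficients $\alpha,\beta$ of $x,y$ in $S_1$ are at least $\varepsilon^2$. So for $y_0=25$ there is a rational $x_0=-25+O(\varepsilon)$ with $S_1(x_0,y_0)=0$. At this point,
$$S_0=20\varepsilon^2+O(\varepsilon^3),\qquad S_k=-20\varepsilon^2+O(\varepsilon^3),$$
and $S_j=-40(j-1)\varepsilon^3+O(\varepsilon^4)$ for $1<j<k$.

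For small $\delta$, we therefore have $S>2\eta$ if $j=0$, and $S<-2\eta$ if $j\ge2$. Each contradicts the choices made in $M$. Hence $j=1$, and the player who uses $\ell$ must be the one with belief $-\eta$.

This pattern is valid exactly when $|S|\le2\eta$, and is robust when the inequality is strict. It has $S=\alpha\xi-\beta\xi'+\zeta\eta$ for some $\zeta=O(\varepsilon)$. We obtain a comparator with $\lambda=\beta/\alpha$ and $C=3/\alpha$. ∎

Theorem 5 now yields the following.

**Theorem 11.** *For every $k\ge2$ there is $\rho_0(k)$ such that, for every fixed rational $\rho\ge\rho_0(k)$, deciding whether a $k$-NN game with weight $\rho$ has a pure Nash equilibrium is NP-complete.*

Under fixed tie-breaking priorities, a player's expected cost in a $k$-NN game is strictly convex in her own opinion. Mixed Nash equilibria with finite costs are therefore pure, and Theorem 11 applies to them too.

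## 7 Strong NP-completeness for $k$-COF games

We now let $k$ be part of the input. We first show that $k$-COF games can express a system of equations on sorted sequences, and then encode Satisfiability in such a system.

### 7.1 From arrays to games

Let $U,V$ be nondecreasing sequences of equal length. A number $t$ *selects* the index $j$ in $(U,V)$ if
$$U_{j-1}+V_j\le t\le U_j+V_{j+1},$$
where an inequality with an index out of range is dropped. If the inequalities are strict, we say that $t$ selects $j$ *strictly*. No other index is then selected.

An *array* consists of two given nondecreasing sequences $A,E$ of length $m$, with $A_1=E_1=0$, and three unknown sequences $B,C,D$ of lengths $m',m,m'$. Each unknown entry has a given *target*, and the targets of each sequence are nondecreasing.

A *solution* makes $B,C,D$ nondecreasing, with each entry equal to $(U_j+V_j)/2$ for an index $j$ that its target selects in $(U,V)$. Here $(U,V)$ is $(A,C)$ for entries of $B$, $(B,D)$ for entries of $C$, and $(C,E)$ for entries of $D$. The solution is *strict* if all selections are strict.

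Let the integer $Z\ge1$ bound the absolute values of all given numbers. By considering the smallest and largest entries of $C$, we see that all entries of a solution lie in $[0,Z]$.

Set $k=m+m'$ and $\Lambda=1000Z$. The game of the array has the following groups of players, where $t$ ranges over the relevant targets.

| Group | $X$ | $A$ | $B$ | $C$ | $D$ | $E$ | $Y$ |
|---|---|---|---|---|---|---|---|
| Size | $k+1$ | $m$ | $m'$ | $m$ | $m'$ | $m$ | $k+1$ |
| Beliefs | $-\Lambda$ | $\Lambda+2A_j$ | $10\Lambda+\frac t2$ | $20\Lambda+\frac t2$ | $30\Lambda+\frac t2$ | $39\Lambda+2E_j$ | $41\Lambda$ |

**Lemma 12.** *If this $k$-COF game has an equilibrium, then the array has a solution. If the array has a strict solution, then the game has a robust equilibrium.*

*Proof.* Consider an equilibrium. We state estimates in units of $\Lambda$ and suppress errors smaller than $0.1$. By Lemma 2, the players in $X$ and $Y$ express their beliefs. By (2), the opinions of $A$, $B$, and $D$ lie in $[0,2]$, $[4.5,15.5]$, and $[24.5,35.5]$, respectively. Those of $C$ lie between those of $B$ and $D$.

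The window of a player in $A$ lies in $X\cup A$ and meets $X$. So the opinions of $A$ are at most $0.5$, which is below all beliefs in $A$. Their exact values are therefore $A_j$. Symmetrically, the opinions of $E$ are exactly $40\Lambda+E_j$.

The window of a player in $C$ lies in $B\cup C\cup D$, because these groups have at least $k+1$ opinions within distance $15.5$ of her belief. Since $k=m+m'$, it runs from the $j$-th player of $B$ to the $j$-th player of $D$, for some $j$. In particular, the opinions of $C$ lie in $[14.5,25.5]$.

The neighbors of a player in $B$ have opinions in $[-1,21]$. Suppose that her window misses $C$. It then meets $X$, so all opinions of $C$ are at least $21$. The window of each player in $D$ consequently lies in $C\cup D\cup E$ and starts in $C$. Let $c$ be the largest opinion in $C$. Then the opinions in $B$ are at most $c/2$, and those in $D$ are at most $(c+40)/2$. This gives $c\le c/2+10$, contradicting $c\ge21$.

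Hence each window of a player in $B$ runs from the $j$-th player of $A$ to the $j$-th player of $C$, for some $j$. The symmetric statement holds for $D$. In all three middle groups, the belief lies between the ends of the window, so the opinion is the midpoint of these ends. Subtract $10\Lambda$, $20\Lambda$, and $30\Lambda$ from the opinions of $B$, $C$, and $D$. The condition that a window is closest to the belief becomes the condition that the target selects $j$. So we obtain a solution.

Conversely, a strict solution defines opinions by the same formulas. The players in $X,A,E,Y$ best-respond as above. Every other player has a unique closest window, namely the selected one, and sits at its midpoint. ∎

### 7.2 From formulas to arrays

Fix a CNF formula with $N$ variables. We evaluate it by a network with nodes $0,\dots,L$. Node $i$ has two parents $p(i),q(i)\le i$, and *both parents are nondecreasing functions of $i$*. Node $0$ is the ground, nodes $1,\dots,N$ are the variables, and node $L$ is the test. The other nodes are *gates*. Their parents precede them, and their values satisfy
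$$4v_i=v_{p(i)}+a_i[v_{p(i)}<\theta_i]+v_{q(i)}+b_i[v_{q(i)}<\theta'_i]-\kappa_i, \tag{4}$$
where $[\cdot]$ is the indicator of a condition. The types of nodes are as follows, with $\lambda,\mu\in\{0,1\}$.

| Type | Parents $p,q$ | $a,\ \theta$ | $b,\ \theta'$ | $\kappa$ | Value |
|---|---|---|---|---|---|
| ground | $0,\ 0$ | $0$, none | $0$, none | $0$ | $0$ |
| variable | $0$, itself | $24,\ \pm1$ | $12,\ 6$ | $0$ | $4$ (false) or $8$ (true) |
| positive literal | its variable, $N$ | $0,\ 3$ | $4,\ 6$ | $12$ | $[v_p=8]$ |
| negative literal | its variable, $N$ | $8,\ 6$ | $4,\ 6$ | $16$ | $[v_p=4]$ |
| counter | $0/1$-valued nodes | $1+4\lambda,\ \frac12$ | $1+4\mu,\ \frac12$ | $2$ | $\lambda(1-v_p)+\mu(1-v_q)$ |
| AND | one counter, twice | $6,\ \frac12$ | $2,\ \frac32$ | $4$ | $[v_p=0]$ |
| OR | one counter, twice | $2,\ \frac12$ | $6,\ \frac32$ | $4$ | $[v_p\le1]$ |
| test | $L-1$, itself | $0,\ -1$ | $1,\ \frac16$ | $0$ | $\frac13$ |

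For gates, the last column follows by substitution in (4). Every gate also satisfies, with slack at least $1/2$,
$$\theta-a<v_p\ne\theta\qquad\text{and}\qquad\theta'\ne v_q<\theta'+b. \tag{5}$$
The first half of (5) holds for the variables and the test as well.

The gates are numbered row by row. The first row lists all literal occurrences, sorted by variable. Given a row of bits, a row of counters followed by a row of AND and OR gates produces a new row of bits. Each new bit can be either parent of its counter, their conjunction, or their disjunction.

We can thus merge two adjacent bits by AND or OR, while copying the others. We can also swap two adjacent bits, by giving both new positions these two bits as parents. Both operations keep $p$ and $q$ nondecreasing. Polynomially many swaps group the literals by clause, and merges then leave the value of the formula in node $L-1$.

**The array.** Each node owns a *block* of $2(L+1)$ consecutive entries of $C$, except for the test, whose block has two entries. Each node also owns one position in $B$ and the same position in $D$. Variables own two such positions. Blocks and positions follow the order of the nodes.

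In increasing order of $i$, assign to node $i$ the first unused pair of indices $\beta_i,\beta_i+1$ in the block of $p(i)$. Independently, and in the same way, assign to it a pair $\delta_i,\delta_i+1$ in the block of $q(i)$. With $H=1200$, set
$$A_{\beta_i}=E_{\delta_i}=Hi,\qquad A_{\beta_i+1}=Hi+a_i,\qquad E_{\delta_i+1}=Hi+b_i .$$
Every other entry of $A$ copies its predecessor, and every other entry of $E$ copies its successor. Both sequences are nondecreasing because $p$ and $q$ are.

Define offsets by $h_0=0$ and
$$4h_i=h_{p(i)}+h_{q(i)}+2Hi+\kappa_i,\qquad B^*_i=\frac{Hi+h_{p(i)}}2,\qquad D^*_i=\frac{Hi+h_{q(i)}}2 .$$
Induction gives $h_i\le Hi+8$ and $h_i-h_{i-1}\ge H/4$. So $B^*_i$ and $D^*_i$ grow by at least $H/2$ per node. For variables, $h_i=2Hi/3$.

All targets of the ground are $-1$. The targets of a node $i\geq1$ are:

- $2B_i^*+\theta_i$ in $B$, where the two entries of a variable use $\theta_i=-1$ and $\theta_i=1$;
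- $2D_i^*+b_i+\theta'_i$ in $D$;
- $B_i^*+D_i^*+6$ throughout its block if $i$ is a variable, and $B_i^*+D_i^*-H/4$ otherwise.

The targets of each sequence are nondecreasing.

**The solutions.** Fix a solution. Call node $i$ *correct* if its whole block equals $h_i+v_i$, with $v_i$ as in the table, and its entries in $B$ and $D$ lie in $B_i^*+[0,12]$ and $D_i^*+[0,12]$. All entries are nonnegative, so the targets of the ground select index $1$ strictly. Its entries are then $0$, and the ground is correct.

In the next three claims, we assume that all nodes before $i$ are correct. We write $\gamma$ for the first position that $i$ owns in $B$ and $D$, and omit the subscript $i$.

**Claim 13.** *Each entry of node $i$ in $B$ equals $B^*+(v_p+a[v_p<\theta])/2$. If $i$ is a gate, then it is correct.*

*Proof.* Let $t$ be the target of an entry in $B$. Then
$$\begin{aligned}A_{\beta-1}+C_\beta-t&\le24-H+v_p-\theta<0,\\ A_\beta+C_{\beta+1}-t&=v_p-\theta,\\ A_{\beta+1}+C_{\beta+2}-t&\ge a+v_p-\theta>0.\end{aligned}$$
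So $t$ strictly selects $\beta$ if $v_p>\theta$, and $\beta+1$ if $v_p<\theta$. This proves the first statement.

If $i$ is a gate and $t$ is its target in $D$, then
$$\begin{aligned}C_{\delta-1}+E_\delta-t&\le v_q-b-\theta'<0,\\ C_\delta+E_{\delta+1}-t&=v_q-\theta',\\ C_{\delta+1}+E_{\delta+2}-t&= H+v_q-b-\theta'>0.\end{aligned}$$
Hence $D_\gamma=D^*+(v_q+b[v_q<\theta'])/2$. Finally,
$$B_{\gamma-1}+D_\gamma\le B^*+D^*-\frac H2+24<B^*+D^*-\frac H4<B_\gamma+D_{\gamma+1}. \tag{6}$$
So the whole block selects $\gamma$ strictly. It equals $(B_\gamma+D_\gamma)/2$, which is $h_i+v_i$ by (4). ∎

Now let $i$ be a variable or the test. Then $\delta$ is the first index of its own block. Write $u_1\le u_2$ for $C_\delta-h_i$ and $C_{\delta+1}-h_i$, and let $t$ be the target in $D$.

Since the previous block is correct, $C_{\delta-1}+E_\delta<t$. For a variable, $C_{\delta+1}\ge h_{i-1}$ gives $C_{\delta+1}+E_{\delta+2}-t\ge H/3-18>0$. For the test, $\delta+1$ is the last index. So only $\delta$ or $\delta+1$ can be selected. After subtracting $D^*$, each entry of $i$ in $D$ is therefore either
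$$\frac{u_1}2\ \ (\text{low, requiring }u_1\ge\theta')\qquad\text{or}\qquad\frac{u_2+b}2\ \ (\text{high, requiring }u_1\le\theta'). \tag{7}$$

**Claim 14.** *If $i$ is a variable, then it is correct.*

*Proof.* By Claim 13, $B_\gamma=B^*$ and $B_{\gamma+1}=B^*+12$. Write $d_1\le d_2$ for $D_\gamma-D^*$ and $D_{\gamma+1}-D^*$. Let $t=B^*+D^*+6$ be the target of the block.

Suppose that $t$ selects an index below $\gamma$. Then $t\le B_{\gamma-1}+D_\gamma<B_\gamma+D_{\gamma+1}$, so it selects none above $\gamma$. Thus $u_2\le d_1/2$, and (7) gives $d_1\le8$. But then $B_{\gamma-1}+D_\gamma<t$, a contradiction.

Consequently $u_1\ge d_1/2\ge u_1/4$, so $u_1,d_1\ge0$. It follows that $B_{\gamma+1}+D_{\gamma+2}>t$, and only $\gamma$ or $\gamma+1$ can be selected. After subtracting $h_i$, each entry of the block is either
$$\frac{d_1}2\ \ (\text{low, requiring }d_2\ge6)\qquad\text{or}\qquad\frac{d_2+12}2\ \ (\text{high, requiring }d_2\le6).$$
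If $u_1,d_1$ are both low, then both equal $0$, which violates $u_1\ge6$. If $u_2,d_2$ are both high, then both equal $12$, which violates $d_2\le6$. The entries are sorted, so either $u_1,u_2$ are high and $d_1,d_2$ are low, or the reverse holds. Solving gives
$$u_1=u_2=8,\ d_1=d_2=4\qquad\text{or}\qquad u_1=u_2=4,\ d_1=d_2=8 .$$
In both cases all selections are strict, so the whole block has the same value. ∎

**Claim 15.** *If $i=L$, then $v_{L-1}=1$.*

*Proof.* Let $y=v_{L-1}$. By Claim 13, $B_\gamma=B^*+y/2$. Since $\gamma$ is the last position, (7) gives $u_2\le(y+u_2+1)/4$. Thus $u_2\le2/3$ and $D_\gamma\le D^*+1$. The first two inequalities in (6) now show that the block selects $\gamma$ strictly, so $u_1=u_2$.

The high case of (7) gives $u_1=(y+1)/3$, which violates $u_1\le1/6$. The low case gives $u_1=y/3$ and requires $u_1\ge1/6$. Hence $y=1$. ∎

**Theorem 16.** *When $k$ is part of the input, deciding whether a $k$-COF game has a pure Nash equilibrium is NP-complete, even if all beliefs are integers of absolute value $O(n)$.*

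*Proof.* By induction and Claims 13–15, every solution of the array yields a satisfying assignment.

Conversely, given a satisfying assignment, give each entry the value computed in these claims, using the low case for the test. The sequences are nondecreasing, because the offsets of consecutive nodes differ by at least $H/4>12$. The inequalities in the claims show that all selections are strict. By Lemma 12, the game has a robust equilibrium if the formula is satisfiable, and no equilibrium otherwise.

It remains to make the beliefs integral. Round every target down to a multiple of $1/100$. This preserves equal targets and keeps the targets nondecreasing. Every numerical comparison with a target above holds or fails with slack at least $1/6$, so the claims are unaffected. We may take $Z=O(L)$, and multiplying all beliefs by $200$ makes them integers of absolute value $O(L)=O(n)$. ∎

## 8 Open problems and extensions

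Together with the algorithm of [5], Theorem 8 determines the complexity of pure Nash equilibria in $k$-COF games for every neighborhood size. Our two reductions rely on different resources: exponentially spread beliefs in one case and large neighborhoods in the other. Is there a pseudo-polynomial algorithm for each fixed $k$? The complexity of approximate equilibria is also open, as is the question in [5] about computing an opinion vector of minimum social cost.

For $k$-NN games, our gadgets need a large weight $\rho$. By Theorem 5, extending the result to any other $\rho\ge1$ requires only a switch and a comparator for that weight. We do not know whether the problem becomes tractable when $\rho$ is small.

## References

[1] L. Bartholdi, M. Figelius, M. Lohrey, and A. Weiß. Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word problems. arXiv:1909.13781, 2019.

[2] H. Bazille, O. Bournez, W. Gomaa, and A. Pouly. On the complexity of bounded time and precision reachability for piecewise affine systems. arXiv:1601.05353, 2016.

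[3] K. Bhawalkar, S. Gollapudi, and K. Munagala. Coevolutionary opinion formation games. In *STOC*, pages 41–50, 2013.

[4] D. Bindel, J. Kleinberg, and S. Oren. How bad is forming your own opinion? *Games and Economic Behavior*, 92:248–265, 2015.

[5] I. Caragiannis, P. Kanellopoulos, and A. A. Voudouris. Bounding the inefficiency of compromise in opinion formation. *Algorithmica*, 84(1):234–271, 2022. arXiv:1702.07309.

[6] P.-A. Chen, C.-J. Lu, C.-C. Lin, J. Shi, and C.-C. Hung. Dynamics and convergences for Markov coevolutionary opinion formation games in dynamic social networks. arXiv:2607.05580, 2026.

[7] D. Ferraioli, P. W. Goldberg, and C. Ventre. Decentralized dynamics for finite opinion games. *Theoretical Computer Science*, 648:96–115, 2016.

[8] N. E. Friedkin and E. C. Johnsen. Social influence and opinions. *Journal of Mathematical Sociology*, 15:193–206, 1990.

[9] G. Gottlob, G. Greco, and F. Scarcello. Pure Nash equilibria: Hard and easy games. *Journal of Artificial Intelligence Research*, 24:357–406, 2005.

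[10] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, pages 85–103, 1972.

[11] P. R. Lolakapuri, U. Bhaskar, R. Narayanam, G. R. Parija, and P. S. Dayama. Computational aspects of equilibria in discrete preference games. In *IJCAI*, 2019.
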